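\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Labelled Stable Maps and the Chow Ring of $\ol{M}_{0,1}(\PP^n,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a} identifies the rational Chow ring of $\ol{M}_{0,1}(\PP^n,d)$ with the $S_d$--invariant part of an explicit algebra. We give a short proof. The algebra is the Chow ring of a non--separated \'etale cover of the moduli stack, and it can be computed by excision.
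\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Kontsevich and Manin \cite{KM}, rational curves in $\PP^n$ have been counted by intersecting classes on the stacks of stable maps $\ol{M}_{0,m}(\PP^n,d)$. The rings in which these intersections take place were understood later than the resulting numbers. Behrend and O'Halloran \cite{BO} treated low degrees for $m=0$, and Oprea \cite{Op} showed that all classes are tautological.

The first presentation valid for all $n$ and $d$ is due to A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a} \cite[Theorem 3.23]{MM1}. It states that $A^*(\ol{M}_{0,1}(\PP^n,d);\QQ)=B^{S_d}$, where $B$ has generators $H$, $\psi$ and $T_h$, for $\emptyset\neq h\subsetneq\{1,\dots,d\}$, and four families of relations. Their proof constructs a tower of weighted blow--ups and carries an extended Chow ring, for all boundary strata at once, through the tower. A final calculation removes the superfluous relations. The results for other values of $m$ in \cite{MM2}, \cite{MM4} build on this theorem, and we know of no other proof of it.

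The purpose of this paper is to prove the same statement, Theorem \ref{main} below, directly. A \emph{labelling} of a stable map distributes the symbols $1,\dots,d$ among the components of the curve, each component receiving as many symbols as its degree. Labelled maps form a stack $\wt{M}$ which is \'etale and birational over $\ol{M}_{0,1}(\PP^n,d)$, but not separated when $d>1$. We show that $B=A^*(\wt{M})$ by following the chain
$$\cW\ \supset\ \cX\ \longleftarrow\ V\ \supset\ \wt{M}\ \longrightarrow\ \ol{M}_{0,1}(\PP^n,d).$$
Here $\cX$ parametrizes labelled curves with a line bundle. In the larger stack $\cW$ the nodes are allowed to collide. Its strata are then quotients of affine spaces, and its Chow ring has monomial relations only. These are relations (2) of the theorem. Relations (3) are the classes of the collision loci. Next, $V$ is the vector bundle of $(n+1)$--tuples of sections of the line bundle, and removing the tuples with a base point gives relations (1) and (4). The last arrow amounts to taking invariants.

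Each relation thus appears at once in its final form. We use only the formal properties of Chow groups and basic facts on nodal curves. In particular we need no intermediate moduli spaces, blow--up formulas, torus localization or higher Chow groups, and no result of \cite{MM1}.

Several ingredients come from earlier work. The labels and the algebra $B$ are those of \cite{MM1}, and push--forwards from the universal curve were recognized as a source of relations in \cite{MM4}. Writing maps as sections over a Picard stack is standard in quasimap theory \cite{CK}. For irreducible domains, the base locus was excised by Pandharipande \cite{Pa} and by Cavalieri and Fulghesu \cite{CF}. We do so with an incidence bundle, as Larson does in \cite{La}; Song \cite{So} obtains base point relations in genus one. Our computation for $\cW$ is the usual one for Stanley--Reisner rings \cite{BDP}, and the idea of enlarging a stack until its strata patch in this way is used by Di Lorenzo, Pernice and Vistoli \cite{DPV}. Trees of lines are embedded in products of lines in \cite{GHP}. The closest relatives of our computation for $\cX$ are those of Oesinghaus \cite{Oe}, who treats chains of rational curves by \'etale charts, and of Bae and Schmitt \cite{BS}, who treat unlabelled prestable curves by higher Chow groups.

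Section 1 constructs the stacks in the chain. Section 2 computes the Chow rings of $\cW$ and $\cX$ from their strata. Section 3 proves the theorem, and the Appendix evaluates the one push--forward that it requires.

\section{A description of the space of labelled maps}

We work over $\CC$, fix $n,d\geq 1$, and write $\ol{M}$ for the stack $\ol{M}_{0,1}(\PP^n,d)$. Chow groups have rational coefficients.

On a one--pointed rational nodal curve, every component has a distinguished point, the one leading to the marking. Removing it leaves an affine line. A node can then be recorded as a constant map from one such line to the next, and smoothing the node makes this map invertible. We take this as a definition.

\begin{notation}
Let $M=\{1,\dots,d\}$, let $\cP$ be the set of nonempty subsets of $M$, and put $\cP'=\cP\setminus\{M\}$. A \emph{tree} is a subset $I\subseteq\cP$ containing $M$, any two members of which are disjoint or comparable. Put $I'=I\setminus\{M\}$. Given $I$, we write $\bar{h}$ for the smallest member of $I$ containing $h\in\cP$. For $h\in I'$ we write $h^+$ for the smallest member strictly containing $h$, and call $h$ a \emph{child} of $h^+$. Distinct children of the same member are \emph{siblings}.
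\end{notation}

\begin{definition}
A \emph{diagram} is a collection of maps $\phi_{gh}(z)=a_{gh}z+b_{gh}$ from $\AA^1$ to itself, for $h\subseteq g$ in $\cP$, such that $\phi_{hh}=\mathrm{id}$ and $\phi_{fg}\phi_{gh}=\phi_{fh}$. In the affine scheme of diagrams, let $W_I$ be the open set on which all $\phi_{\bar{h}h}$ are invertible, and let $W$ be the union of the $W_I$ over all trees.

Let $\Aff$ be the group of invertible affine maps of $\AA^1$. The group $G=\Aff^{\cP}\times\GG_m$ acts on $W$ by $\phi_{gh}\mapsto\gamma_g\phi_{gh}\gamma_h^{-1}$, the factor $\GG_m$ acting trivially. Set $\cW=[W/G]$.
\end{definition}

The slope of $\gamma_h$ and the projection to $\GG_m$ are characters of $G$. They define line bundles $N_h$ and $\Lambda$ on $\cW$. For $h\in\cP'$, let $D_h\subset\cW$ be cut out by the equations $a_{gh}=0$ for all $g\supsetneq h$. The \emph{type} of a point $x$ is the set $\{M\}\cup\{h: x\in D_h\}$.

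\begin{lemma}\label{charts}
Let $I$ be a tree, and put $a_h=a_{h^+h}$ and $b_h=b_{h^+h}$ for $h\in I'$.

a) The chart $[W_I/G]$ is the quotient by $\Aff^I\times\GG_m$ of the affine space with coordinates $(a_h,b_h)_{h\in I'}$.

b) In this chart, $D_h$ is $\{a_h=0\}$ if $h\in I'$ and is empty otherwise. The type of any point is a tree, and the point lies in the chart of that tree.

c) $N_h\cong N_M\bigl(-\sum_{h\subseteq g\neq M}D_g\bigr)$ for every $h\in\cP$.
\end{lemma}

\begin{proof}
a) On $W_I$ we have $\phi_{gh}=\phi_{\bar{g}g}^{-1}\phi_{\bar{g}\bar{h}}\phi_{\bar{h}h}$, and $\phi_{\bar{g}\bar{h}}$ is a composite of maps $\phi_{f^+f}$. Conversely, this formula defines a diagram for any affine maps $\phi_{f^+f}$, $f\in I'$, and any invertible $\phi_{\bar{h}h}$, $h\notin I$. Hence $W_I\cong\AA^{2|I'|}\times\Aff^{\cP\setminus I}$. The subgroup $\Aff^{\cP\setminus I}\subset G$ acts simply transitively on the second factor, which proves a). From now on we normalize $\phi_{\bar{h}h}=\mathrm{id}$ when working in a chart. Then
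\begin{equation}\label{slopes}
a_{gh}=\prod_{f\in I,\ h\subseteq f\subsetneq\bar{g}}a_f .
\end{equation}

b) If $h\notin I$, then $a_{\bar{h}h}=1$. If $h\in I'$, then $a_h$ is one of the equations of $D_h$ and divides the others. So a point of the chart has a type $J\subseteq I$. If $g$ is the smallest member of $J$ containing $h$, no index in (\ref{slopes}) belongs to $J$. Thus the point lies in $W_J$.

c) By (\ref{slopes}), the section $a_{Mh}$ of $N_M\otimes N_h^{-1}$ has divisor $\sum_{h\subseteq g\neq M}D_g$.
\end{proof}

Thus $\cW$ is smooth and the $D_h$ are smooth divisors meeting transversely. Put $D_I=\bigcap_{h\in I'}D_h$. The points of type $I$ form an open substack $\Sigma_I\subset D_I$, namely the locus where all $a_h$ vanish in the chart of $I$.

Let $h,h'\in\cP$ be disjoint. On $D_h\cap D_{h'}$ the maps $\phi_{h\cup h',h}$ and $\phi_{h\cup h',h'}$ are constant, so their difference is a section $s_{hh'}$ of $N_{h\cup h'}$.

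\begin{definition}
The \emph{collision locus} $\Delta\subset\cW$ is the union of the zero loci of the sections $s_{hh'}$. Its complement is denoted by $\cX$.
\end{definition}

If $h,h'\in I$, then $s_{hh'}=b_f-b_{f'}$ on $\Sigma_I$, where $f\supseteq h$ and $f'\supseteq h'$ are two distinct children of $\ol{h\cup h'}$. Therefore
\begin{equation}\label{hyperplanes}
\Delta\cap\Sigma_I=\bigcup_{f,f'\text{ siblings in }I}\{b_f=b_{f'}\}.
\end{equation}

We next construct a curve over $\cX$. The action of $G$ on $(\PP^1)^{\cP}$ defines a bundle over $\cX$ with fibre coordinates $z_h$. Over the dense open set where all $\phi_{gh}$ are invertible, the equations $z_g=\phi_{gh}(z_h)$ cut out a $\PP^1$--bundle. Let $\pi:\cC\to\cX$ be its closure.

\begin{lemma}\label{curve}
The morphism $\pi$ is flat. Its fibre at a point of type $I$ is the nodal curve obtained from lines $C_g$ with coordinates $z_g$, $g\in I$, by gluing $\infty\in C_h$ to $b_h\in C_{h^+}$ for each $h\in I'$. At this node $\cC$ has the local equation $uv=a_h$, where $u=z_{h^+}-b_h$ and $v=1/z_h$.
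\end{lemma}

\begin{proof}
In the chart of $I$ we have $z_h=z_{\bar{h}}$ on $\cC$, so we may work in $(\PP^1)^I$. Write $z_h=x_h/y_h$, and let $\cC'$ be defined by the equations
\begin{equation}\label{conics}
(x_{h^+}-b_hy_{h^+})\,y_h=a_h\,y_{h^+}x_h,\qquad h\in I'.
\end{equation}
At a point of type $I$ the right sides vanish. We claim that the fibre of $\cC'$ is then the stated curve, and that $z_g$ is constant on each component other than $C_g$.

To see this, add the members of $I$ one at a time, in order of decreasing size. Let $C^-$ be the curve obtained before $h$ is added. By (\ref{hyperplanes}), the condition $z_{h^+}=b_h$ defines a single reduced smooth point $q$ of $C^-$. The new equation therefore cuts out $(C^-\times\{\infty\})\cup(\{q\}\times\PP^1)$ in $C^-\times\PP^1$, as claimed.

This fibre has the expected dimension, so the complete intersection $\cC'$ is flat over a neighborhood of the given point. It agrees with $\cC$ generically, hence over the whole neighborhood. Finally, $u$ and $v$ are coordinates on the two branches of the node, and (\ref{conics}) reads $uv=a_h$.
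\end{proof}

In particular $\cC$ is smooth. Setting all $z_h=\infty$ gives a section $\sigma$ through $\infty\in C_M$. Since $1/z_M$ is a coordinate there, its cotangent line is $N_M$. Over $D_h$, the nodes $\infty\in C_h$ form a section $\nu_h$, which splits the curve into two flat families:
$$\pi^*D_h=E_h+E'_h,\qquad E_h\cap E_h'=\nu_h .$$
Here $E_h$ has fibres $\bigcup_{g\subseteq h}C_g$, while $E'_h$ contains the marked point. The cotangent line of $E_h$ along $\nu_h$ is $N_h$, with coordinate $1/z_h$.

The \emph{labels} of a component $C_g$ are the elements of $g$ lying in no child of $g$. For $h\subsetneq M$, possibly empty, define
\begin{equation}\label{Lh}
L_h=\pi^*\bigl(\Lambda\otimes N_M^{|M\setminus h|}\bigr)\otimes
\cO_{\cC}\Bigl(|M\setminus h|\,\sigma-\sum_{g\in\cP'}|g\setminus h|\,E_g\Bigr),
\qquad L=L_{\emptyset}.
\end{equation}
On a fibre over $D_g$, the divisor $E_g$ has degree $-1$ on $C_g$, degree $1$ on $C_{g^+}$, and degree $0$ elsewhere. Hence \emph{the degree of $L_h$ on a component is the number of its labels not in $h$}. Moreover $\sigma^*L_h=\Lambda$.

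We use two standard facts on nodal curves of genus zero. A line bundle of nonnegative degree on each component is globally generated and has $H^1=0$. In a family with a section, a line bundle of degree zero on each component of each fibre is the pullback of its restriction to the section.

\begin{definition}
Let $V$ be the total space of the vector bundle $(\pi_*L)^{\oplus(n+1)}$ on $\cX$. The stack of \emph{labelled stable maps} is the open substack $\wt{M}\subset V$ of tuples with no common zero.
\end{definition}

If $C_g$ has no labels, then $g$ has at least two children, so $C_g$ has at least three special points. The maps defined by our tuples are therefore stable, and we obtain a morphism $\rho:\wt{M}\to\ol{M}$. The group $S_d$ acts on the whole construction by permuting indices. It preserves $\sigma$ and $L$, so it acts on $\wt{M}$ over $\ol{M}$.

\begin{proposition}\label{cover}
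The morphism $\rho$ is representable and \'etale, and each of its geometric fibres is a single $S_d$--orbit.
\end{proposition}

\begin{proof}
Let $\mathfrak{P}$ be the stack of triples $(C,p,L)$ consisting of a nodal curve of genus zero, a smooth point and a line bundle. Our family defines $r:\cX\to\mathfrak{P}$. A map to $\PP^n$ is a line bundle with $n+1$ generating sections, so $\rho$ is the base change of $r$ along $\ol{M}\to\mathfrak{P}$.

By Lemma \ref{charts} and (\ref{hyperplanes}), $\Sigma_I\cap\cX$ is the stack of the following data: a line $\Lambda$ and, for each $g\in I$, a smooth rational curve $C_g$ with distinct marked points $\infty$ and $b_h$, where $h^+=g$. These data are the components of $C$ with their special points, and the line $L_p$. In particular $r$ is injective on automorphism groups, hence representable.

Recall the deformation theory of a pointed nodal curve (see \cite[\S1]{DM}). It is unobstructed, and the parameters $t$ in the local equations $uv=t$ of the nodes are part of a coordinate system. Their common zero locus classifies deformations of the components with their special points. Since $H^0(\cO_C)=\CC$ and $H^1(\cO_C)=0$, deforming $L$ along with $(C,p)$ is the same as deforming the line $L_p$. Thus at a point of type $I$, the morphism $r$ identifies deformations inside $\Sigma_I$ with the locus where all $t$ vanish. By Lemma \ref{curve} it pulls the parameters $t$ back to the normal coordinates $a_h$ of $\Sigma_I$, up to units. Both stacks being smooth, $r$ is \'etale.

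Finally, take a stable map with a labelling in the sense of the Introduction. Assign to each component the set of symbols lying on it or beyond it, as seen from $p$. By stability these sets are nonempty and distinct. They form a tree $I$ indexing the components as in Lemma \ref{curve}, and the labelling is recovered from this indexing. Hence the fibre of $\rho$ is the set of labellings of the given map. This set is nonempty, and $S_d$ permutes it transitively.
\end{proof}

\section{Substrata and their Chow groups}

The stacks whose Chow groups we need are quotients $[Y/K]$ of algebraic spaces of finite type by linear algebraic groups; for $\ol{M}$ see \cite[Appendix A]{GP}. Each Chow group of such a stack is an ordinary Chow group of an \emph{approximation} $(Y\times U)/K$, where $U$ is a suitable open set in a representation of $K$. It does not depend on the presentation, and separatedness is not required (\cite{EG}, \cite{Kr}). For $\ol{M}$ one recovers the rational Chow ring of the coarse space. We use three standard properties from these references.
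\begin{itemize}
\item \emph{Excision.} For $Z\subset Y$ closed, $A_*(Z)\to A_*(Y)\to A_*(Y\setminus Z)\to0$ is exact.
\item \emph{Homotopy.} Pullback to a vector bundle, or to a torsor under one, is an isomorphism.
\item Push--forward along a projective surjection is onto. (With rational coefficients this is clear on approximations.)
\end{itemize}

\begin{notation}
Let $R=\QQ[H,\{T_h\}_{h\in\cP}]$, and put
$$\psi=T_M,\qquad \psi_h=\sum_{g\supseteq h}T_g=\psi+\sum_{h\subseteq g\neq M}T_g\quad(h\in\cP).$$
We map $R$ to $A^*(\cW)$ by $H\mapsto c_1(\Lambda)$, $\psi\mapsto c_1(N_M)$, and $T_h\mapsto-[D_h]$ for $h\in\cP'$. By Lemma \ref{charts}, $\psi_h$ maps to $c_1(N_h)$. The Chow group of any stack over $\cW$ is then an $R$--module.
\end{notation}

The stratum $\Sigma_I$ is a quotient of $\AA^{I'}$ by $\Aff^I\times\GG_m$. The quotient by the torus $\GG_m^I\times\GG_m$ is a torsor over $\Sigma_I$ under $\bigoplus_{h\in I}N_h$. It is also a vector bundle over the classifying stack of the torus. By homotopy, $A^*(\Sigma_I)$ is a polynomial ring:
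\begin{equation}\label{stratum}
A^*(\Sigma_I)=\QQ[H,\{\psi_h\}_{h\in I}]=\QQ[H,\{T_h\}_{h\in I}].
\end{equation}
For the second equality, note that $T_g$ restricts to zero for $g\notin I$, so the change of variables is unitriangular. The same argument applies to each hyperplane in (\ref{hyperplanes}).

\begin{lemma}\label{generate}
Let $Y\to\cW$ be representable and of finite type, and let $A\subseteq A_*(Y)$ be an $R$--submodule. Suppose that for every tree $I$, the $R$--module $A_*(Y|_{\Sigma_I})$ is generated by restrictions of classes on $Y|_{D_I}$ whose images in $A_*(Y)$ lie in $A$. Then $A=A_*(Y)$.
\end{lemma}

\begin{proof}
We have $D_I\setminus\Sigma_I=\bigcup_{J\supsetneq I}D_J$. By excision and descending induction on $I$, the image of $A_*(Y|_{D_I})$ lies in $A$. Now take $I=\{M\}$.
\end{proof}

\begin{proposition}\label{base}
a) $A^*(\cW)$ is the quotient of $R$ by the monomials $T_hT_{h'}$ with $h\cap h'\neq\emptyset,h,h'$.

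b) $A^*(\cX)$ is the quotient of $A^*(\cW)$ by the elements $T_hT_{h'}\psi_{h\cup h'}$ with $h\cap h'=\emptyset$.
\end{proposition}

\begin{proof}
a) The given monomials vanish because $D_h\cap D_{h'}=\emptyset$. Since $[D_I]=\pm\prod_{h\in I'}T_h$, Lemma \ref{generate} and (\ref{stratum}) show that $R\to A^*(\cW)$ is onto. A polynomial outside the stated monomial ideal has a term whose indices all belong to one tree $I$. By (\ref{stratum}), this term survives restriction to $\Sigma_I$. So the polynomial is nonzero in $A^*(\cW)$.

b) By excision, we must show that the image of $A_*(\Delta)$ is the ideal generated by the given elements. The image contains $T_hT_{h'}\psi_{h\cup h'}$, which is the class of the divisor of $s_{hh'}$ on $D_h\cap D_{h'}$.

For the converse, apply Lemma \ref{generate} to $Y=\Delta$, with $A$ the preimage of this ideal. By (\ref{hyperplanes}), the $R$--module $A_*(\Delta\cap\Sigma_I)$ is generated by the classes of the hyperplanes $\{b_f=b_{f'}\}$. Such a hyperplane is the restriction of the divisor of $s_{ff'}$ on $D_I$. The class of this divisor in $\cW$ is $\pm\psi_{f\cup f'}\prod_{h\in I'}T_h$, a multiple of $T_fT_{f'}\psi_{f\cup f'}$.
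\end{proof}

\begin{lemma}\label{module}
The $R$--module $A^*(\cC)$ is generated by $1$, $\sigma$ and the classes $E'_h$, $h\in\cP'$.
\end{lemma}

\begin{proof}
Since $E_h+E'_h=-T_h$, we may use the $E_h$ in place of the $E'_h$. Over $\Sigma_I\cap\cX$, the curve is stratified by $\sigma$ and the affine line bundles $C_g\setminus\{\infty\}$, $g\in I$. By excision, homotopy and (\ref{stratum}), its Chow group is generated over $R$ by $\sigma$ and the $[C_g]$. Equivalently, it is generated by $\sigma$ and the sums $\sum_{f\subseteq g}[C_f]$, $g\in I$.

These generators are the restrictions of the cycles $\sigma|_{D_I}$, $\cC|_{D_I}$ and $E_g|_{D_I}$, $g\in I'$. By flatness, the classes of these cycles in $\cC$ are $\sigma$, $1$ and $E_g$, each multiplied by a product of divisors $\pi^*D_f$. Lemma \ref{generate} concludes the proof.
\end{proof}

\section{The Chow ring}

It remains to descend along $\rho$ and to remove the base points from $V$.

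\subsection*{Descent}
As $\rho$ is not proper, we cannot push classes forward. We compare the defining presentations of the Chow groups instead.

\begin{lemma}\label{descent}
Pullback is a ring isomorphism $\rho^*:A^*(\ol{M})\to A^*(\wt{M})^{S_d}$.
\end{lemma}

\begin{proof}
Let $Y\to\ol{M}$ be an approximation. Since $\rho$ is representable, $\wt{Y}=Y\times_{\ol{M}}\wt{M}$ is an approximation of $\wt{M}$. So it suffices to show that $A_k(Y)=A_k(\wt{Y})^{S_d}$. By definition, $A_k(Y)$ is the cokernel of
$$\mathrm{div}:\bigoplus_{\dim y=k+1}\kappa(y)^*\otimes\QQ\longrightarrow\bigoplus_{\dim y=k}\QQ ,$$
where $y$ runs over the generic points of subvarieties. The same holds for $\wt{Y}$, and \'etale pullback commutes with $\mathrm{div}$.

By Proposition \ref{cover}, the fibre of $\wt{Y}$ over $y$ is $\Spec K$, where $K=\prod_{\tilde{y}\mapsto y}\kappa(\tilde{y})$ is a finite \'etale $\kappa(y)$--algebra whose geometric points form one orbit. Hence $S_d$ permutes the points $\tilde{y}$ transitively. Also $K^{S_d}=\kappa(y)$, as one sees after extending scalars to an algebraic closure. Thus the source and target of $\mathrm{div}$ for $Y$ are the invariants of those for $\wt{Y}$. Taking invariants of a finite group is exact on $\QQ$--vector spaces, and the lemma follows.
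\end{proof}

\subsection*{Base points}
Write $\xi_h=c_1(L_h)$ and $\xi=c_1(L)$.

\begin{proposition}\label{prelim}
$A^*(\wt{M})$ is the quotient of $A^*(\cX)$ by the ideal generated by
$$H^{n+1},\qquad \pi_*(\xi^{n+1}),\qquad T_h\,\pi_*(\xi_h^{n+1})\quad(h\in\cP').$$
\end{proposition}

\begin{proof}
The evaluation map $\pi^*V\to L^{\oplus(n+1)}$ is a surjection of vector bundles on $\cC$. Its kernel $Z$ is thus a vector bundle on $\cC$, with class $\xi^{n+1}$ in $\pi^*V=V\times_{\cX}\cC$. The projection $Z\to V$ is projective, with image $V\setminus\wt{M}$. By excision and homotopy,
$$A^*(\wt{M})=A^*(\cX)\big/\pi_*\bigl(\xi^{n+1}A^*(\cC)\bigr).$$
By Lemma \ref{module}, this ideal is generated by $\pi_*(\xi^{n+1})$, by $\pi_*(\xi^{n+1}\sigma)=H^{n+1}$, and by the classes $\pi_*(\xi^{n+1}E'_h)$.

The labels on $E_h$ are exactly the elements of $h$. On $E'_h$, the bundles $L$ and $L_h$ therefore have the same degrees, and they agree along $\sigma$, so they are isomorphic. On $E_h$, the bundle $L_h$ has degree zero on every component. It is then pulled back from $D_h$, so $\pi_*(\xi_h^{n+1}E_h)=0$. Consequently
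\[\pi_*(\xi^{n+1}E'_h)=\pi_*\bigl(\xi_h^{n+1}(E_h+E'_h)\bigr)=-T_h\,\pi_*(\xi_h^{n+1}).\qedhere\]
\end{proof}

\begin{notation}
For $h\subsetneq M$, possibly empty, and $g\in\cP$, define polynomials
\begin{align*}
H_{h,g}&=H+\sum_{f\supsetneq g}|f\setminus(g\cup h)|\,T_f,\\
P_{h,g}(x)&=\frac{(H_{h,g}+|g\setminus h|\,x)^{n+1}-H_{h,g}^{n+1}}{x},\\
Q_h&=P_{h,M}(\psi)+\sum_{g\in\cP'}\bigl(P_{h,g}(\psi_g)-P_{h,g}(\psi_g-T_g)\bigr).
\end{align*}
For $g\neq M$ the first sum includes the term $f=M$, where $T_M=\psi$. Note that $H_{h,M}=H$, and that $P_{h,g}=0$ when $g\subseteq h$.
\end{notation}

\begin{theorem}[A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a}]\label{main}
Let $B$ be the quotient of $\QQ[H,\psi,\{T_h\}_{\emptyset\neq h\subsetneq M}]$ by the ideal generated by
\begin{enumerate}
\item $H^{n+1}$;
\item $T_hT_{h'}$, whenever $h\cap h'\neq\emptyset,h,h'$;
\item $T_hT_{h'}\bigl(\psi+\sum_{h\cup h'\subseteq g\subsetneq M}T_g\bigr)$, whenever $h,h'$ are nonempty and disjoint;
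\item $T_hQ_h$ for every $h\subsetneq M$, with the convention $T_{\emptyset}=1$.
\end{enumerate}
Let $S_d$ act on $B$ by fixing $H$ and $\psi$ and permuting the $T_h$. Then
$$B\cong A^*(\wt{M};\QQ)\qquad\text{and}\qquad B^{S_d}\cong A^*(\ol{M}_{0,1}(\PP^n,d);\QQ).$$
Here $H$ is the pullback of the hyperplane class by evaluation, and $\psi$ is the cotangent class. For $0<k<d$, the sum $-\sum_{|h|=k}T_h$ is the boundary divisor whose unmarked side has degree $k$.
\end{theorem}

\begin{proof}
By Proposition \ref{base}, $A^*(\cX)$ is the quotient of $R$ by (2) and (3). Lemma \ref{push} gives $\pi_*(\xi_h^{n+1})=Q_h$, so the further relations of Proposition \ref{prelim} are (1) and (4). The resulting isomorphism $B\cong A^*(\wt{M})$ is $S_d$--equivariant, and Lemma \ref{descent} gives the second isomorphism. The description of the classes follows from $\sigma^*L=\Lambda$, from the cotangent line of $\sigma$ being $N_M$, and from the local equations $uv=a_h$.
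\end{proof}

\begin{remark}
In the notation of \cite{MM1}, the summand of $Q_h$ with $g=h'$ is $P^{d-1}_{\emptyset,h}\big|^{t_{h'}=T_{h'}}_{t_{h'}=0}$, and $P_{h,M}(\psi)$ is $P^{d-1}_{\emptyset,h}(0)$. The display in Theorem 3.23 of the arXiv text is misprinted. Its first bracket has the weights $d$ and $|h''|$ in place of $d-|h|$ and $|h''\setminus h|$, and its denominator should include $t_{h'}$. Read literally, that fraction is not a polynomial. We have written relation (4) as its authors restate it in \cite[Theorem 5.1]{MM2}, a statement also reproduced in \cite{Sa}.
\end{remark}

\begin{example}
Let $d=2$, and put
$$p(t)=\frac{(H+2\psi+t)^{n+1}-(H+\psi)^{n+1}}{\psi+t}.$$
The relations of $B$ are $H^{n+1}$, $T_1T_2\psi$,
$$\frac{(H+2\psi)^{n+1}-H^{n+1}}{\psi}+p(T_1)+p(T_2)-2p(0),$$
and, for $\{i,j\}=\{1,2\}$,
$$T_i\,\frac{(H+\psi+T_j)^{n+1}-H^{n+1}}{\psi+T_j}.$$
For $n=1$ they give $T_1+T_2=-4(H+\psi)$ and $T_1T_2=2(H+\psi)(2H+\psi)$. Taking invariants, we find
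$$A^*(\ol{M}_{0,1}(\PP^1,2))=\QQ[H,\psi]\big/\bigl(H^2,\ \psi(H+\psi)(2H+\psi)\bigr).$$
\end{example}

\subsection*{The extended Chow ring}
In \cite{MM1} the algebra $B$ also has a geometric meaning, as an extended Chow ring. This is not needed for Theorem \ref{main}, but it can be recovered from it.

A \emph{branch} is the part of a curve cut off by a node, away from the marked point. For a tree $I$, let $\ol{M}_I$ parametrize stable maps with a branch of degree $|h|$ for each $h\in I'$, the branches being nested or disjoint as the sets $h$ are. Let $\Gamma_I\subset S_d$ be the subgroup preserving every member of $I$. The \emph{extended Chow ring} (\cite[\S3]{MM1}, in the form of \cite[Definition 2.2]{MM3}) is the quotient of $\bigoplus_IA_*(\ol{M}_I)$ by the relations
$$j_*\alpha\sim\sum_{\gamma\in\Gamma_I/\Gamma_J}\gamma_*\alpha .$$
Here $J\supset I$, the map $j:\ol{M}_J\to\ol{M}_I$ forgets branches, and $\gamma:\ol{M}_J\to\ol{M}_{\gamma J}$ renames them. To multiply classes on $\ol{M}_I$ and $\ol{M}_J$, one multiplies their pullbacks to $\ol{M}_{I\cup J}$ with the top Chern class of the normal bundle of $\ol{M}_{I\cap J}\to\ol{M}$. The product is zero if $I\cup J$ is not a tree.

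\begin{proposition}
The extended Chow ring is isomorphic to $A^*(\wt{M})$, and hence to $B$.
\end{proposition}

\begin{proof}
Let $\wt{D}_I\subset\wt{M}$ be the preimage of $D_I$. The branches $E_h$ define a morphism $\rho_I:\wt{D}_I\to\ol{M}_I$. A branch of a labelled curve is determined by its set of labels, so
$$\ol{M}_J\times_{\ol{M}_I}\wt{D}_I=\bigsqcup_{\gamma\in\Gamma_I/\Gamma_J}\wt{D}_{\gamma J}.$$
The case $I=\{M\}$ shows that each $\rho_J$ is \'etale. Let $\Theta$ send a cycle $\alpha$ on $\ol{M}_I$ to $\rho_I^*\alpha$, regarded as a cycle on $\wt{M}$. By the same formula, $\Theta$ respects $\sim$.

Call a prime cycle on $\ol{M}_I$ \emph{interior} if its general curve has exactly $|I'|$ nodes. Any other prime cycle is a push--forward from some $\ol{M}_J$ with $J\supsetneq I$. So the interior cycles span all cycles modulo $\sim$. Now $\rho_I$ identifies the locus of type $I$ in $\wt{M}$ with the locus of curves with $|I'|$ nodes in $\ol{M}_I$. Hence $\Theta$ is a bijection from the interior cycles to the prime cycles of $\wt{M}$, preserving function fields.

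It follows that $\Theta$ is an isomorphism on cycles modulo $\sim$, and that it matches the subgroups generated by divisors of rational functions. On a Deligne--Mumford stack, the quotient by these divisors is the rational Chow group \cite{Kr}. Finally, the product above corresponds to the excess intersection formula for $\wt{D}_I\cap\wt{D}_J=\wt{D}_{I\cup J}$.
\end{proof}

\section{Appendix}

In this section all fractions are polynomials: the division is carried out before classes are substituted. Let $\tau$ be a section in the smooth locus of a family of curves, with cotangent class $c$. Then $\tau^2=-c\tau$. So for a polynomial $\Phi$ with coefficients from the base, the push--forward of $\Phi(\tau)$ to the base is
\begin{equation}\label{section}
\frac{\Phi(0)-\Phi(-c)}{c}.
\end{equation}

\begin{lemma}\label{push}
For every $h\subsetneq M$ we have $\pi_*(\xi_h^{n+1})=Q_h$ in $A^*(\cX)$.
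\end{lemma}

\begin{proof}
Put $w_g=|g\setminus h|$. By (\ref{Lh}),
$$\xi_h=H+w_M(\psi+\sigma)-\sum_{g\in\cP'}w_gE_g.$$
Start with $\zeta=H+w_M(\psi+\sigma)$, for which (\ref{section}) gives $\pi_*(\zeta^{n+1})=P_{h,M}(\psi)$. Subtract the terms $w_gE_g$ from $\zeta$ one at a time, in order of decreasing $|g|$. It suffices to show that step $g$ changes $\pi_*(\zeta^{n+1})$ by $P_{h,g}(\psi_g)-P_{h,g}(y)$, where $y=\psi_g-T_g$.

We first restrict to $E_g$, which is disjoint from $\sigma$. If $f\supsetneq g$, then $E_g$ misses $E'_f$, so $E_f$ restricts to $-T_f$. Every other $E_f$ already subtracted is disjoint from $E_g$. Finally $E_g=-T_g-E'_g$ restricts to $-T_g-\nu_g$. Thus, with $\zeta$ the class just before step $g$,
\begin{align*}
\zeta|_{E_g}&=H+\sum_{f\supsetneq g}w_fT_f=H_{h,g}+w_g\,y,\\
(\zeta-w_gE_g)|_{E_g}&=H_{h,g}+w_g(\psi_g+\nu_g).
\end{align*}

Write $P=P_{h,g}$, and set
$$F(x)=w_g\sum_{i=0}^n(H_{h,g}+w_gx)^i(H_{h,g}+w_gy)^{n-i}=\frac{xP(x)-yP(y)}{x-y}.$$
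Factoring the difference of powers shows that $(\zeta-w_gE_g)^{n+1}-\zeta^{n+1}$ is the push--forward from $E_g$ of $-F(\psi_g+\nu_g)$. We push this class to $D_g$ by (\ref{section}), the cotangent class of $\nu_g$ being $\psi_g$. Pushing on to $\cX$ multiplies the result by $-T_g$. The change at step $g$ is therefore
$$T_g\,\frac{F(\psi_g)-F(0)}{\psi_g}.$$
Since $F(0)=P(y)$, we have the polynomial identity
$$(x-y)\,\frac{F(x)-F(0)}{x}=P(x)-P(y).$$
Setting $x=\psi_g$, so that $x-y=T_g$, completes the proof.
\end{proof}

\end{document}
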